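\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Car}{\mathrm{Car}(P)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dO}{\partial\Omega}
\newcommand{\ov}{\overline}
\newcommand{\uu}{\underline{u}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Propagation for the Stokes system]{Semi-classical propagation for the Stokes system by compactness of the pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of C.~Sun: for quasi-modes of the Dirichlet Stokes system in a smooth bounded domain without contacts of infinite order, the Melrose--Sj\"ostrand flow preserves the support of the semi-classical defect measure. The pressures form a relatively compact family in $L^2$, so they drop out of the commutator identity. The superposition principle, applied in the compressed cotangent bundle, then handles all orders of contact at once. The proof also shows that the trace of the measure is itself invariant.
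\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\geq2$, be a bounded connected open set with smooth boundary and outward unit normal $\nu$. We use the spaces
\[
V=\{u\in H_0^1(\Omega)^d:\dv u=0\},\qquad
H=\{u\in L^2(\Omega)^d:\dv u=0,\ u\cdot\nu|_{\dO}=0\}.
\]
An eigenfunction of the Stokes operator with eigenvalue $h^{-2}$ solves, with $f=0$,
\begin{equation}\label{stokes}
\left\{
\begin{aligned}
&-h^2\Delta u-u+h\nabla q=f\quad\text{in }\Omega,\\
&\dv u=0\quad\text{in }\Omega,\\
&u|_{\dO}=0.
\end{aligned}
\right.
\end{equation}
A \emph{quasi-mode} is a sequence of solutions $(u_k,q_k,f_k)\in(H^2\cap V)\times H^1\times H$ of \eqref{stokes}, with $h=h_k\to0$, such that
\begin{equation}\label{hyp}
\|u\|_{L^2}=1,\quad
\|h\nabla u\|_{L^2}+\|h^2\nabla^2u\|_{L^2}+\|h\nabla q\|_{L^2}=O(1),\quad
\|f\|_{L^2}=o(h).
\end{equation}
Along a subsequence, its distribution in phase space is described by a semi-classical defect measure $\mu$, whose values are non-negative Hermitian matrices. This measure, the Melrose--Sj\"ostrand flow and the order of contact are recalled in Section~\ref{s:prelim}.

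For the Dirichlet Laplacian, the invariance of defect measures is the quantitative form of the propagation theorem of Melrose and Sj\"ostrand \cite{MS}; see G\'erard--Leichtnam \cite{GL}, Lebeau \cite{Le} and Burq--Lebeau \cite{BL}. For the Stokes system we prove the following.

\begin{theorem}\label{main}
Suppose that $\dO$ has no contact of infinite order. Let $(u_k)$ be a quasi-mode converging weakly to $0$ in $L^2(\Omega)$, and let $\mu$ be the semi-classical defect measure of a subsequence. Then the measure $\tr\mu$ is invariant under the Melrose--Sj\"ostrand flow. In particular, so is $\supp\mu$.
\end{theorem}

The assertion about $\supp\mu$ is the main theorem of Sun \cite[Theorem 1.2]{Sun}, of which we know no other proof. Chaves-Silva and Sun \cite{CS} used it to stabilize the hyperbolic Stokes system under the geometric control condition. The invariance of $\tr\mu$ up to the boundary is not obtained in \cite{Sun}. We do not study the propagation of the polarization.

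The difficulty comes from the terms that couple $q$ and $u$ near the boundary. In \cite{Sun} they are handled by parametrices for the pressure and for the elliptic region, a factorization in the hyperbolic region with a separate argument at normal incidence, two families of escape functions at glancing points, and an induction on the order of contact. We replace all of this by two observations.

The first is that $q$ is the image of $h\partial_\nu u|_{\dO}$ under a \emph{fixed compact operator}. Since this trace is bounded in $L^2(\dO)$, the pressures are relatively compact in $L^2(\Omega)$. In a commutator identity they are paired with weakly null sequences, so they disappear in the limit. The measure therefore satisfies the same transport inequality as for the Laplacian.

The second is that, on the compressed characteristic set viewed as a subset of $\R^{2d}$, this inequality yields a continuity equation \emph{without boundary}. By the superposition principle the measure is an average of integral curves, and a short calculus argument shows that these curves are generalized rays. The order of contact enters only through the definition of the flow.

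Several ingredients are borrowed. The bound on $h\partial_\nu u$ is a Rellich identity and appears as \cite[Lemma 3.2]{Sun}. The Neumann problem for the pressure is familiar in fluid mechanics \cite{LLP,AG}; see also \cite{To} for $L^2$ pressure estimates in the resolvent problem. The extension by zero and the boundary commutator formula come from \cite{GL}, and the use of rescaled symbols at diffractive points from \cite{BG,BL}. The deduction of invariance from a transport equation and the absence of mass at hyperbolic and diffractive points is carried out by a different method in \cite{BL}. The superposition principle and its proof are those of \cite[Theorem 8.2.1]{AGS}. Burq, Dehman and Le Rousseau \cite{BDL} prove propagation of supports for $C^1$ metrics and ask for a superposition principle at a boundary. Our argument uses smoothness and does not answer their low-regularity question.

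No result of \cite{Sun} and no propagation theorem is assumed below. Besides basic functional analysis and measure theory, we use the semi-classical calculus \cite{Zw}, the $H^2$ regularity of the Neumann problem, and Theorem~\ref{flow}, which defines the flow.

\section{Preliminary}\label{s:prelim}

\subsection{Notations}
The index $k$ is omitted, and limits are taken as $k\to\infty$ unless another variable is named. The $L^2$ products $(\cdot|\cdot)_\Omega$ and $(\cdot|\cdot)_{\dO}$ are linear in the first entry, with norms $\|\cdot\|_\Omega$ and $\|\cdot\|_{\dO}$. In the Sobolev space $H^s_h$ each derivative carries a factor $h$. We put
\[
P=-h^2\Delta-1,\qquad p=|\xi|^2-1.
\]
Scalar operators act on each \emph{Cartesian} component $u_\alpha$ of $u$, even when they are written in curvilinear coordinates. We normalize $\int_\Omega q=0$, so that $hq$ is bounded in $H^1(\Omega)$ by Poincar\'e's inequality.

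Near $\dO$ we use geodesic normal charts $(y,x')\in Y=(-\epsilon_0,\epsilon_0)\times X$, where $X\subset\R^{d-1}$ is a ball and $y$ is the signed distance to $\dO$, positive in $\Omega$. In the dual variables $(\eta,\xi')$,
\begin{equation}\label{Hp}
p=\eta^2-r(y,x',\xi'),\qquad
H_p=2\eta\,\partial_y+(\partial_yr)\,\partial_\eta-\partial_{\xi'}r\cdot\partial_{x'}+\partial_{x'}r\cdot\partial_{\xi'}.
\end{equation}
Fix $\theta\in C_c^\infty((-\epsilon_0,\epsilon_0))$ with $\theta(y)=\sqrt{1-y}$ near $0$ and $0\leq\theta<1$ for $y>0$. The vector field $n=-\theta(y)\nabla y$ is a smooth extension of $\nu$ to $\R^d$, and $|n|<1$ in $\Omega$. The divergence theorem for $|v|^2n$ gives
\begin{equation}\label{trace}
h\|v\|_{\dO}^2=2\Re(hn\cdot\nabla v|v)_\Omega+h((\dv n)v|v)_\Omega\leq C\|v\|^2_{H_h^1(\Omega)}.
\end{equation}
Testing against $C_c^\infty(\Omega)$ shows that
\begin{equation}\label{weak}
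\|v\|_{H_h^1(\Omega)}=O(1)\quad\Longrightarrow\quad h\nabla v\rightharpoonup0\ \text{ in }L^2(\Omega).
\end{equation}

\subsection{Geometric preliminaries}
Let $r_0=r|_{y=0}$ and $r_1=\partial_yr|_{y=0}$. The elliptic, hyperbolic, glancing and diffractive subsets of $T^*\dO$ are
\[
\mathcal E=\{r_0<0\},\quad\mathcal H=\{r_0>0\},\quad\mathcal G=\{r_0=0\},\quad\mathcal G^{2,+}=\{r_0=0,\ r_1>0\}.
\]
There is \emph{no contact of infinite order} if at each point of $\mathcal G$ one of the functions $H_{r_0}^l r_1$, $l\geq0$, is non-zero.

Define $j:\ov\Omega\times\R^d\to\R^{2d}$ by
\[
j(x,\xi)=\big(x,\ \xi-(\xi\cdot n(x))\,n(x)\big).
\]
This map is a diffeomorphism of $\Omega\times\R^d$, and near $\dO$ it reads
\[
(y,x',\eta,\xi')\longmapsto(y,x',y\eta,\xi').
\]
It is thus the canonical map to the compressed cotangent bundle ${}^bT^*\ov\Omega$, written in a global trivialization. Set
\[
\Car=\ov\Omega\times\{|\xi|=1\},\qquad Z=j(\Car)\subset\R^{2d}.
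\]
The set $Z$ is compact, and its part over $\dO$ is $\mathcal H\cup\mathcal G$. A point of $\mathcal H$ has two preimages in $\Car$, with $\eta=\pm\sqrt{r_0}$. Every other point of $Z$ has one, so we may also regard $\mathcal G$ as a subset of $\Car$.

\begin{definition}[{\cite[\S24.3]{Ho}}]\label{ray}
A generalized bicharacteristic is a map $\gamma:\R\setminus S\to\Car$, whose values lie over $\Omega$ or in $\mathcal G$, with the following properties.
\begin{enumerate}
\item If $\gamma(s)$ lies over $\Omega$ or in $\mathcal G^{2,+}$, then $\gamma$ is differentiable at $s$ and $\dot\gamma=H_p(\gamma)$ there.
\item If $\gamma(s)\in\mathcal G\setminus\mathcal G^{2,+}$, then $\gamma$ is differentiable at $s$ and its derivative is the gliding field: $\dot y=\dot\eta=0$ and $(\dot x',\dot\xi')=H_{-r_0}$.
\item Each $s\in S$ is isolated in $S$, the point $\gamma(t)$ lies over $\Omega$ for $t\neq s$ near $s$, and the limits $\gamma(s^\pm)$ are the two preimages of one point of $\mathcal H$.
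\end{enumerate}
The continuous extension $\R\to Z$ of $j\circ\gamma$ is called a generalized ray.
\end{definition}

\begin{theorem}[{\cite{MS}, \cite[\S24.3, in particular Corollary 24.3.10]{Ho}}]\label{flow}
If there is no contact of infinite order, then each $z_0\in Z$ is the value at $s=0$ of exactly one generalized ray $s\mapsto\Phi_s(z_0)$, and the maps $\Phi_s$ form a group of homeomorphisms of $Z$.
\end{theorem}

This group is the Melrose--Sj\"ostrand flow.

\subsection{Definition of the defect measure}\label{s:measure}
We use symbols $b^0+hb^1$, where $b^0$ is a Schwartz function independent of $h$ (the principal symbol) and $b^1$ is bounded in the Schwartz class. An \emph{interior operator} is an operator $b(x,hD_x)$ whose kernel is supported in a fixed compact subset of $\Omega\times\Omega$. A \emph{tangential operator} in a chart $Y$ is an operator $b(y,x',hD_{x'})$ whose kernel is supported in a fixed compact subset of $Y\times Y$. Given a chart, let $\mathcal A^N$ be the class of operators
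\[
B=B_{\rm int}+\sum_{l=0}^NB_l\,(hD_y)^l,\qquad
\sigma(B)=\sigma(B_{\rm int})+\sum_{l=0}^N\sigma(B_l)\,\eta^l,
\]
with $B_{\rm int}$ interior and $B_l$ tangential. Here $\sigma$ denotes the principal symbol. The restriction of $Bv$ to $\Omega$ depends only on $v|_\Omega$. The symbolic calculus \cite[Chapters 4 and 9]{Zw}, with $y$ as a parameter in the tangential terms, gives the following facts.
\begin{itemize}
\item Each $B\in\mathcal A^N$ is uniformly bounded from $H_h^N(\Omega)$ to $L^2(\Omega)$, and from $H^s_h(\R^d)$ to $H_h^{s-N}(\R^d)$ for $s\in\mathbb Z$. Its formal adjoint $B^*$ for Lebesgue measure belongs to $\mathcal A^N$.
\item If $B\in\mathcal A^1$, then $[\partial_{x_\alpha},B]$ and $\frac ih[P,B]$ belong to $\mathcal A^2$, and the latter has principal symbol $H_p\sigma(B)$. No term in $(hD_y)^3$ occurs, because $(hD_y)^2$ has coefficient $1$ in $P$.
\end{itemize}

The measure $\mu$ of Theorem~\ref{main} is the non-negative Hermitian matrix-valued measure on $Z$ that represents the limits of $(Bu|u)_\Omega$ for interior and tangential operators $B$ with matrix symbols \cite[\S2.3]{Sun}. We need only the scalar case of this definition:
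\begin{equation}\label{mu}
(Bu|u)_\Omega\longrightarrow\int_Z\sigma(B)\,d\tr\mu,\qquad B\in\mathcal A^0.
\end{equation}
Here $\sigma(B)$ descends to $Z$ because it is independent of $\eta$ at $y=0$. The frame in which the components of $u$ are taken does not matter, since changing it modifies a scalar $B$ by $O(h)$. Finite sums of such symbols are dense in $C(Z)$: approximate first over $\dO$ by tangential symbols, then correct by an interior one. Thus \eqref{mu} determines $\tr\mu$. Since $\mu$ is non-negative, $\supp\mu=\supp\tr\mu$.

We shall work with the extension $\uu\in H^1(\R^d)^d$ of $u$ by zero. After a further extraction, which does not change $\mu$, there is a non-negative scalar measure $m$ on $T^*\R^d$ such that
\begin{equation}\label{m}
(a(x,hD_x)\uu|\uu)_{\R^d}\longrightarrow\int a\,dm,\qquad a\in\mathcal S(\R^{2d});
\end{equation}
see \cite[Theorem 5.2]{Zw}. By the invariance of principal symbols, \eqref{m} also holds for operators localized and quantized in a chart.

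\section{A priori information about the system}

\subsection{Information about the trace}
Let $g=h\partial_\nu u|_{\dO}$.

\begin{lemma}\label{rellich}
We have $\nu\cdot g=0$ and $\|g\|_{\dO}=O(1)$.
\end{lemma}

\begin{proof}
Since $u$ vanishes on $\dO$, we have $h\partial_\beta u_\alpha=\nu_\beta g_\alpha$ there. Hence $\nu\cdot g=h\dv u=0$.

Let $L=n\cdot\nabla$. Integration by parts gives
\[
2\Re(Pu|Lu)_\Omega=-2\|g\|_{\dO}^2+\int_\Omega L\big(|h\nabla u|^2-|u|^2\big)\,dx+O(1)=-\|g\|^2_{\dO}+O(1).
\]
On the other hand, $Pu=f-h\nabla q$ and $(f|Lu)_\Omega=o(1)$. We have $\nu\cdot Lu=0$ on $\dO$ and $\dv Lu=\sum_{\alpha,\beta}(\partial_\alpha n_\beta)\partial_\beta u_\alpha$. Two integrations by parts, both without boundary term, therefore give
\[
(h\nabla q|Lu)_\Omega=-(hq|\dv Lu)_\Omega=\sum_{\alpha,\beta}\big(\partial_\beta(hq\,\partial_\alpha n_\beta)\big|u_\alpha\big)_\Omega=O(1).\qedhere
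\]
\end{proof}

\subsection{Compactness of the pressure term}
The next lemma is the key to the proof.

\begin{lemma}\label{pressure}
The sequence $q$ is relatively compact in $L^2(\Omega)$. Consequently,
\begin{enumerate}
\item $(q|w)_\Omega\to0$ for every sequence $w\rightharpoonup0$ in $L^2(\Omega)$;
\item $\|q\|_{\dO}=o(h^{-1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi\in C^\infty(\ov\Omega)$. Both $u$ and $f$ are orthogonal to gradients, so \eqref{stokes} and Green's formula give
\[
(\nabla q|\nabla\phi)_\Omega=h(\Delta u|\nabla\phi)_\Omega=(g|\nabla\phi)_{\dO}+h(u|\nabla\Delta\phi)_\Omega=(g|\nabla\phi)_{\dO}.
\]
By density, the first and last terms agree for all $\phi\in H^2(\Omega)$.

Let $L_0^2(\Omega)$ be the space of functions with mean zero. For $\psi\in L^2_0(\Omega)$, solve $-\Delta\phi=\psi$, $\partial_\nu\phi=0$, and set $K\psi=\nabla\phi|_{\dO}$. By $H^2$ regularity, $K$ is bounded from $L^2_0(\Omega)$ to $H^{1/2}(\dO)^d$, hence compact into $L^2(\dO)^d$. It does not depend on $h$. The identity above says that $(q|\psi)_\Omega=(g|K\psi)_{\dO}$, that is,
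\[
q=K^*g.
\]
Relative compactness now follows from Lemma~\ref{rellich}, and it implies (1). In particular $q$ is bounded in $H_h^1(\Omega)$, so $hn\cdot\nabla q\rightharpoonup0$ by \eqref{weak}. The identity in \eqref{trace}, together with (1), gives (2).
\end{proof}

\section{Main steps of the proof}

The four propositions below hold in every smooth bounded domain. The first one locates the measure. It shows in particular that no mass lies over $\mathcal E$.

\begin{proposition}\label{elliptic}
The measure $m$ is a probability measure on $\Car$, and $\tr\mu=j_*m$.
\end{proposition}

The second one is the transport inequality. After it, the Stokes system plays no further role.

\begin{proposition}\label{transport}
Let $a=a_{\rm int}+a_0+a_1\eta$, where $a_{\rm int}\in C_c^\infty(\Omega\times\R^d)$ and $a_0,a_1\in C_c^\infty(Y\times\R^{d-1})$ are real. If $a_1\geq0$ at $y=0$, then
\[
\int H_pa\,dm\leq0.
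\]
If $a_1=0$ at $y=0$, equality holds.
\end{proposition}

Since $m$ has compact support, compact support in $\xi$ or $\xi'$ is not needed when we apply this statement. Two particular choices of $a$ give the third step.

\begin{proposition}\label{null}
We have $j_*m(\mathcal H\cup\mathcal G^{2,+})=0$.
\end{proposition}

The last step decomposes the measure into rays. Spaces of continuous curves carry the topology of locally uniform convergence.

\begin{proposition}\label{rays}
There is a probability measure $\mathbb P$ on $C(\R;\R^{2d})$ such that $\mathbb P$-almost every curve $z$ is a generalized ray, and $z(s)$ has law $j_*m$ for every $s\in\R$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{flow}, $\mathbb P$-almost every curve satisfies $z(s)=\Phi_s(z(0))$ for all $s$. Both $z(0)$ and $z(s)$ have law $j_*m=\tr\mu$, so $(\Phi_s)_*\tr\mu=\tr\mu$. As $\Phi_s$ is a homeomorphism, it maps $\supp\tr\mu=\supp\mu$ onto itself.
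\end{proof}

\section{Near $\mathcal E$}

\begin{lemma}\label{frequency}
If $\chi\in C_c^\infty(\R^d)$ equals $1$ near the unit sphere, then
\[
\|\uu-\chi(hD_x)\uu\|_{H_h^1(\R^d)}\to0.
\]
\end{lemma}

\begin{proof}
Let $\phi$ be any bounded sequence in $H^1_h(\R^d)^d$. By \eqref{stokes},
\begin{align*}
\langle P\uu,\phi\rangle_{H^{-1},H^1}&=(h\nabla u|h\nabla\phi)_\Omega-(u|\phi)_\Omega\\
&=(f|\phi)_\Omega+(q|h\dv\phi)_\Omega+h(g-q\nu|\phi)_{\dO}.
\end{align*}
The first term is $o(h)$. The second tends to $0$ by \eqref{weak} and Lemma~\ref{pressure}(1). The third is $h\cdot o(h^{-1/2})\cdot O(h^{-1/2})$ by Lemma~\ref{rellich}, Lemma~\ref{pressure}(2) and \eqref{trace}. Hence $\|P\uu\|_{H_h^{-1}(\R^d)}\to0$. Since $|1-\chi(\xi)|(1+|\xi|^2)\leq C|p(\xi)|$, Plancherel's theorem gives the result.
\end{proof}

\begin{lemma}\label{limit}
For $B\in\mathcal A^2$, we have $(Bu|u)_\Omega\to\int\sigma(B)\,dm$, and $Bu\rightharpoonup0$ in $L^2(\Omega)$.
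\end{lemma}

\begin{proof}[Proof of Lemma~\ref{limit} and Proposition~\ref{elliptic}]
Let $v=\chi(hD_x)\uu$. By Lemma~\ref{frequency}, we may replace $\uu$ by $v$ in \eqref{m}. Since $\chi$ can be supported arbitrarily close to the unit sphere and $\uu$ vanishes outside $\ov\Omega$, the measure $m$ is carried by $\Car$. Taking $a=\varphi(x)\chi(\xi)$ with $\varphi=1$ on $\ov\Omega$ shows that its mass is $1$.

Let $B\in\mathcal A^2$. The identity $(Bu|w)_\Omega=\langle B\uu,\underline w\rangle_{H^{-1},H^1}$ holds for $w\in C_c^\infty(\Omega)^d$, hence for $w=u$ by density. As $B$ is uniformly bounded from $H_h^1(\R^d)$ to $H_h^{-1}(\R^d)$, Lemma~\ref{frequency} yields
\[
(Bu|u)_\Omega=(Bv|v)_{\R^d}+o(1).
\]
The sequence $v$ is bounded in $H_h^3(\R^d)$. Truncating the symbols of the operators $B_l(hD_y)^l$ smoothly to $|\eta|\leq R$ therefore changes $(Bv|v)_{\R^d}$ by $O(1/R)$, uniformly in $h$. The truncated symbols are Schwartz functions of all variables, so \eqref{m} applies to them. Letting $R\to\infty$ gives $(Bu|u)_\Omega\to\int\sigma(B)\,dm$. Comparison with \eqref{mu} shows that $\tr\mu=j_*m$.

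Finally, $Bu$ is bounded in $L^2(\Omega)$ by \eqref{hyp}. For fixed $\psi\in C_c^\infty(\Omega)^d$, the sequence $B^*\psi$ converges strongly in $L^2$, to $\sigma(B^*)(x,0)\psi$. Since $u\rightharpoonup0$, we get $(Bu|\psi)_\Omega=(u|B^*\psi)_\Omega\to0$.
\end{proof}

\section{Near $\mathcal H$ and $\mathcal G^{2,+}$}

\subsection{The transport inequality}

\begin{proof}[Proof of Proposition~\ref{transport}]
We first show that
\begin{equation}\label{drop}
h^{-1}(Pu|Bu)_\Omega\to0\qquad\text{for every }B\in\mathcal A^1.
\end{equation}
Since $Bu\in H^1(\Omega)^d$, the equation gives
\[
h^{-1}(Pu|Bu)_\Omega=h^{-1}(f|Bu)_\Omega+(q|\dv Bu)_\Omega-(q|\nu\cdot Bu)_{\dO}.
\]
The first term is $o(1)$. Since $\dv u=0$, Lemma~\ref{limit} shows that
\[
\dv Bu=\sum_\alpha[\partial_{x_\alpha},B]u_\alpha\rightharpoonup0,
\]
so the second term tends to $0$ by Lemma~\ref{pressure}(1). On $\dO$ we have $u=0$ and $hD_yu=ig$, whence $Bu=iB_1g$. By Lemma~\ref{rellich},
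\[
\nu\cdot Bu=i\sum_\alpha[\nu_\alpha,B_1]g_\alpha=O_{L^2(\dO)}(h).
\]
The third term is thus $o(h^{1/2})$ by Lemma~\ref{pressure}(2). This proves \eqref{drop}.

Now take $A=A_{\rm int}+A_0+A_1hD_y\in\mathcal A^1$ with $\sigma(A)=a$. Green's formula gives
\begin{equation}\label{green}
\frac ih([P,A]u|u)_\Omega=\frac ih(Au|Pu)_\Omega-\frac ih(Pu|A^*u)_\Omega-(A_1g|g)_{\dO}.
\end{equation}
Indeed, for any smooth $u$ vanishing on $\dO$ we have $(APu|u)_\Omega=(Pu|A^*u)_\Omega$ and
\[
(PAu|u)_\Omega-(Au|Pu)_\Omega=h^2(Au|\partial_\nu u)_{\dO}=ih(A_1g|g)_{\dO}.
\]
For fixed $h$, each term of \eqref{green} is continuous on $H^2\cap H_0^1$, so the identity extends to that space by density.

By Lemma~\ref{limit} and \eqref{drop}, passing to the limit in \eqref{green} yields
\[
\int H_pa\,dm=-\lim\,(A_1g|g)_{\dO}.
\]
If $a_1\geq0$ at $y=0$, the sharp G\aa rding inequality \cite[Theorem 4.32]{Zw} gives $\Re(A_1g|g)_{\dO}\geq-Ch\|g\|_{\dO}^2$, and the first assertion follows. For the second, apply the first to $a$ and $-a$.
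\end{proof}

\subsection{Absence of mass}

\begin{proof}[Proof of Proposition~\ref{null}]
Let $b\in C_c^\infty(Y\times\R^{d-1})$ and $\chi\in C_c^\infty(\R)$ be non-negative, with $\chi(0)=1$. We apply Proposition~\ref{transport} to two symbols, compute with \eqref{Hp}, and let $\epsilon\to0$ by dominated convergence on $\Car$.

For $a=\eta\,b\,y\,\chi(y/\epsilon)$ we have
\[
H_pa=2\eta^2b\,\Big(\chi\big(\tfrac y\epsilon\big)+\tfrac y\epsilon\chi'\big(\tfrac y\epsilon\big)\Big)+y\,\chi\big(\tfrac y\epsilon\big)H_p(\eta b).
\]
In the limit, $\int_{\{y=0\}}\eta^2b\,dm\leq0$. Hence $m(\{y=0,\ \eta\neq0\})=0$, that is, $j_*m(\mathcal H)=0$.

For $a=\eta\,b\,\chi(y/\epsilon)\chi(r/\epsilon)$, using $H_pr=2\eta\,\partial_yr$, we have
\[
H_pa=(b\,\partial_yr+\eta H_pb)\,\chi\big(\tfrac y\epsilon\big)\chi\big(\tfrac r\epsilon\big)
+2b\,\frac{\eta^2}\epsilon\Big(\chi'\big(\tfrac y\epsilon\big)\chi\big(\tfrac r\epsilon\big)+(\partial_yr)\,\chi\big(\tfrac y\epsilon\big)\chi'\big(\tfrac r\epsilon\big)\Big).
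\]
On $\Car$ we have $\eta^2=r$. The functions $\frac r\epsilon\chi(\frac r\epsilon)$ and $\frac r\epsilon\chi'(\frac r\epsilon)$ are uniformly bounded and tend to $0$ pointwise, so the last term disappears. We obtain
\[
\int_{\mathcal G}b\,\partial_yr\,dm\leq0.
\]
Letting $b$ range over the symbols supported in $\{\partial_yr>0\}$ gives $m(\mathcal G^{2,+})=0$.
\end{proof}

\section{Along the generalized rays}

In this section we prove Proposition~\ref{rays}. Let $\Sigma$ be the set of points of $\Car$ that lie over $\Omega$ or in $\mathcal G\setminus\mathcal G^{2,+}$. The map $j$ is injective on $\Sigma$, and $m(\Sigma)=1$ by Proposition~\ref{null}. Define a vector field $W$ on $\R^{2d}$ by
\[
W(j(\rho))=(H_pj)(\rho)\quad\text{for }\rho\in\Sigma,\qquad W=0\quad\text{outside }j(\Sigma).
\]
It is bounded. It is also Borel, being continuous on the part of $Z$ over $\Omega$ and on the compact set $\mathcal G\setminus\mathcal G^{2,+}$.

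\subsection{The continuity equation}

\begin{lemma}\label{continuity}
For every $F\in C^1(\R^{2d})$, we have $\int W\cdot\nabla F\,d(j_*m)=0$.
\end{lemma}

\begin{proof}
The integral equals $\int H_p(F\circ j)\,dm$. By $C^1$ approximation on a ball containing $Z$, we may assume that $F$ is a real polynomial. By a partition of unity, it is enough to show that $\int H_pa\,dm=0$ for $a=\varphi(x)\,F\circ j$, where $\varphi$ has compact support in $\Omega$ or in a chart $Y$.

The first case is contained in Proposition~\ref{transport}. In the second, $a$ is a polynomial in $\eta$ that does not depend on $\eta$ at $y=0$. Euclidean division by $p=\eta^2-r$ gives
\[
a=a_0+a_1\eta+cp,\qquad a_1|_{y=0}=0.
\]
Since $H_p(cp)=pH_pc$ vanishes on $\Car$, Proposition~\ref{transport} applies again.
\end{proof}

We use the following case of the superposition principle \cite[Theorem 8.2.1]{AGS}. Its proof is recalled in Appendix A.

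\begin{lemma}\label{superposition}
Let $\varrho$ be a compactly supported probability measure on $\R^N$. Let $W$ be a bounded Borel vector field such that $\int W\cdot\nabla F\,d\varrho=0$ for all $F\in C^1(\R^N)$. Then there is a probability measure $\mathbb P$ on $C(\R;\R^N)$ under which $z(s)$ has law $\varrho$ for every $s$, and almost every curve satisfies
\[
z(s)=z(0)+\int_0^sW(z(t))\,dt\qquad\text{for all }s\in\R.
\]
\end{lemma}

Apply this with $\varrho=j_*m$. Since $\varrho(j(\Sigma))=1$, Fubini's theorem shows that almost every curve lies in $j(\Sigma)$ at almost every time. Proposition~\ref{rays} is therefore a consequence of the next lemma.

\subsection{Identification of the curves}

\begin{lemma}\label{curves}
Let $z:\R\to\R^{2d}$ be a Lipschitz curve such that $z(s)\in j(\Sigma)$ and $\dot z(s)=W(z(s))$ for almost every $s$. Then $z$ is a generalized ray.
\end{lemma}

\begin{proof}
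By continuity, $z$ takes all its values in $Z$. Let $S=z^{-1}(\mathcal H)$, and for $s\notin S$ let $\gamma(s)$ be the preimage of $z(s)$ in $\Car$. Over $\Omega$ the map $j$ is a diffeomorphism, so $\gamma$ is a smooth integral curve of $H_p$ there. It remains to check Definition~\ref{ray} at a time when $z$ lies over $\dO$, say $s=0$.

In a chart, $y$, $x'$ and $\xi'$ are smooth functions of $z$. Hence they are Lipschitz in $s$ near $0$, and so are
\[
r(s):=r(y(s),x'(s),\xi'(s))\geq0,\qquad\kappa(s):=(\partial_yr)(y(s),x'(s),\xi'(s)).
\]
We have $\eta(s)^2=r(s)$ for $s\notin S$. By \eqref{Hp} and the chain rule, almost everywhere,
\begin{equation}\label{ode}
\dot y=2\eta,\qquad(\dot x',\dot\xi')=(-\partial_{\xi'}r,\partial_{x'}r),\qquad\dot r=\kappa\,\dot y.
\end{equation}
The middle equation has a continuous right-hand side, so $(x',\xi')$ is $C^1$ and satisfies it at every time.

\smallskip
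\emph{Case 1: $z(0)\in\mathcal H\cup\mathcal G^{2,+}$.} Then $r(0)>0$ or $\kappa(0)>0$. Thus there is an open interval $I\ni0$ such that
\begin{equation}\label{never}
\text{no $s\in I$ satisfies both $r(s)=0$ and $\kappa(s)\leq0$.}
\end{equation}
The points of $j(\Sigma)$ over $\dO$ satisfy both conditions, so $y>0$ almost everywhere in $I$. If $y$ had a second zero in $I$, it would have a positive maximum between the two zeros. There $\gamma$ is an integral curve of $H_p$, so $2\eta=\dot y=0$ and $2\kappa=\ddot y\leq0$. This contradicts \eqref{never}.

Hence $y>0$ on $I\setminus\{0\}$, and $\gamma$ is an integral curve of $H_p$ on each side of $0$. The one-sided limits exist, and $y\geq0$ forces $\eta(0^\pm)=\pm\sqrt{r(0)}$. If $r(0)>0$, this is a reflection as in Definition~\ref{ray}(3). If $r(0)=0$, the two pieces join into one integral curve of $H_p$, as in Definition~\ref{ray}(1).

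\smallskip
\emph{Case 2: $z(0)\in\mathcal G\setminus\mathcal G^{2,+}$.} Then $y(0)=r(0)=0$ and $\kappa(0)\leq0$. For small $\delta>0$, put $M(\delta)=\max_{|s|\leq\delta}\sqrt{r(s)}$. Recall that $y\geq0$, that $\kappa$ is Lipschitz and that $|\dot y|=2\sqrt r$ almost everywhere. For $|s|\leq\delta$, \eqref{ode} gives
\[
r(s)=\kappa(0)\,y(s)+\int_0^s\big(\kappa(t)-\kappa(0)\big)\,\dot y(t)\,dt\leq C\delta^2M(\delta).
\]
Thus $M(\delta)\leq C\delta^2$, so $\eta(s)=O(s^2)$ and $y(s)=O(|s|^3)$. It follows that $\gamma$ is differentiable at $0$, with $\dot y=\dot\eta=0$ and $(\dot x',\dot\xi')=H_{-r_0}$. This is Definition~\ref{ray}(2).
\end{proof}

\section*{A. Proof of Lemma~\ref{superposition}}

We follow \cite[\S8.2]{AGS}. Let $G_\epsilon$ be the centered Gaussian density with covariance $\epsilon\,\mathrm{Id}$, and set
\[
\varrho_\epsilon=G_\epsilon*\varrho>0,\qquad W_\epsilon=\frac{G_\epsilon*(W\varrho)}{\varrho_\epsilon}.
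\]
The field $W_\epsilon$ is smooth, $|W_\epsilon|\leq\sup|W|$, and $\dv(\varrho_\epsilon W_\epsilon)=0$. Its flow is therefore complete and, by Liouville's theorem, preserves the probability density $\varrho_\epsilon$. Let $\mathbb P_\epsilon$ be the law of its trajectories when the initial point has this density. The trajectories are uniformly Lipschitz and the initial laws are tight. By the theorems of Ascoli and Prokhorov, $\mathbb P_\epsilon$ converges weakly to a probability measure $\mathbb P$ along a sequence $\epsilon\to0$. Under $\mathbb P$, each $z(s)$ has law $\varrho$.

Fix $s$. For a bounded Borel field $U$, put
\[
D_U(z)=\Big|z(s)-z(0)-\int_0^sU(z(t))\,dt\Big|.
\]
If $U$ is continuous with compact support, the invariance of $\varrho_\epsilon$ gives
\[
\int D_U\,d\mathbb P_\epsilon\leq|s|\int_{\R^N}|W_\epsilon-U|\,\varrho_\epsilon
\leq|s|\iint|W(\zeta)-U(\zeta+w)|\,G_\epsilon(w)\,dw\,d\varrho(\zeta).
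\]
As $D_U$ is continuous and non-negative, we deduce that $\int D_U\,d\mathbb P\leq|s|\,\|W-U\|_{L^1(\varrho)}$. Since each $z(t)$ has law $\varrho$, it follows that
\[
\int D_W\,d\mathbb P\leq2|s|\,\|W-U\|_{L^1(\varrho)}.
\]
Such fields $U$ are dense in $L^1(\varrho)$, so $D_W=0$ almost surely. This holds simultaneously for all rational $s$, and hence for all $s$ by continuity. \qed

\end{document}
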